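\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{The $k$-cut number of complete binary trees --\\ exact rates, uniformly in $k$}
\author{Claude}
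\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Holmgren showed that, for fixed $k$, the rescaled $k$-cut number of a complete binary tree with $n$ nodes approaches a periodic family of infinitely divisible laws. We prove that this approximation holds in total variation, uniformly over all $k\ge1$. Its error has exact order $\lg\lg n/\lg n$ for $k=1$, and $(\lg n)^{-1/k}/\min\{k,\lg\lg n\}$ for $k\ge2$. No other centring, scale or phase gives a smaller order, even in Kolmogorov distance. A modified law achieves the error $\lg\lg n/\lg n$ for every $k$, which is optimal among semistable laws of index $1$ and ratio $2$. We also prove a local limit theorem.
\end{abstract}

\section{Introduction}

\subsection{The model and the motivation}

Take a rooted tree and an integer $k\ge1$. At each step, a uniformly random node of the current tree receives one cut. A node that has received $k$ cuts is discarded together with its descendants. The number of steps until the root is discarded is the \emph{$k$-cut number}. Cai, Holmgren, Devroye and Skerman \cite{CHDS} introduced it to describe attacks on a network whose nodes survive $k-1$ hits. For $k=1$ it goes back to Meir and Moon \cite{MM}.

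For the complete binary tree and $k=1$, Janson \cite{J} found that the fluctuations have a family of limit laws, indexed by the fractional part of $\lg n-\lg\lg n$, where $\lg=\log_2$. Cai and Holmgren \cite{CH} extended this to every fixed $k$. Split trees were treated by Holmgren \cite{H} for $k=1$, and recently by Holmgren and Lundblad \cite{HL} for fixed $k$. For conditioned Galton--Watson trees, and for first order results in other trees, see Berzunza, Cai and Holmgren \cite{BCH} and Wang \cite{W}.

These limit laws hold for fixed $k$, in the sense of weak convergence. Here we return to complete binary trees and ask how accurate the approximation is, whether it holds for individual probabilities, and what happens when $k$ grows with $n$. For sums of independent St.~Petersburg variables, which have periodic limits of a similar kind, the accuracy was studied by Cs\"org\H o \cite{Cs} and Pap \cite{Pap}.

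\subsection{An equivalent model}

We use the representation by records from \cite{CHDS,CH}. The complete binary tree has $n$ nodes, filled in level by level from the left. Give each node $v$ an independent Poisson clock of rate one, ringing at times $T_{1,v}<T_{2,v}<\cdots$. Write $u\prec v$ if $u$ is a strict ancestor of $v$. For $r\le k$, call $v$ an \emph{$r$-record} if
\[
T_{r,v}<\min_{u\prec v}T_{k,u}.
\]
If $\cX_n^r$ is the number of $r$-records, then $\cX_n=\sum_{r=1}^k\cX_n^r$ has the law of the $k$-cut number. We treat two cases together.
\begin{enumerate}[(A)]
\item $X=\cX_n$, $\cR=\{1,\dots,k\}$ and $\theta=1/k$. Here $k\ge1$ is arbitrary, and \emph{all constants are absolute}.
\item $X=\cX_n^r$, $\cR=\{r\}$ and $\theta=r/k$. Here $1\le r<k$ are fixed, and constants may depend on $k$.
\end{enumerate}
The variable $\cX_n^k$ depends only on the relative order of the $T_{k,v}$. It therefore has the law of the $1$-cut number, and is covered by (A).

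\subsection{The main results}

Let $\Gamma(a,x)=\int_x^\infty t^{a-1}\ee^{-t}\dd t$ and $Q(k,x)=\Gamma(k,x)/\Gamma(k)$. Define $G$ by $Q(k,G(x))=\ee^{-x}$, and let
\[
b(x)=\sum_{r\in\cR}\frac{(k-1)!}{(r-1)!}\,G(x)^{r-k}.
\]
With $\{\cdot\}$ denoting the fractional part, put
\begin{equation}\label{eq:par}
m=\lg n,\quad D=m-\lg m,\quad \gamma=\{D\},\quad
\mu=n\int_0^\infty \ee^{-Dx}b(x)\dd x,\quad \sigma=\frac{n\,b(1/m)}{m^2}.
\end{equation}
In case (A) we have $b=G'$, so $\mu=n\int_0^\infty Q(k,t)^D\dd t$.

Let $\Lambda_\gamma=\{2^{i-\gamma}:i\in\mathbb Z\}$. For a positive function $\kappa$ on $(0,\infty)$, called the \emph{kernel}, let $W(\kappa,\gamma)$ have the characteristic function
\begin{equation}\label{eq:W}
\exp\Bigl(-\ii t(1+\gamma)\int_0^\infty\!\kappa+\sum_{w\in\Lambda_\gamma}\frac1w\int_0^\infty
\bigl(\ee^{\ii tw\kappa(s)}-1-\ii tw\kappa(s)\one[w\le1]\bigr)\dd s\Bigr).
\end{equation}
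Write $W_{\theta,\gamma}=W(\Gamma(\theta,\cdot),\gamma)$. This law has the same L\'evy measure as the limit $W_{r,k,\gamma}$ of \cite{CH}, so the two differ only by a translation. We denote total variation distance by $\dtv$ and Kolmogorov distance by $\dk$.

\begin{theorem}\label{thm:1}
Let
\[
\varepsilon=\frac{\lg\lg n}{\lg n}\quad\text{if }k=1,\qquad
\varepsilon=\frac{(\lg n)^{-1/k}}{\min\{k,\lg\lg n\}}\quad\text{if }k\ge2.
\]
There are positive constants $c,C,n_0$ such that the following hold for $n\ge n_0$.
\begin{enumerate}[(i)]
\item $\dtv\bigl(X,\lfloor\mu-\sigma W_{\theta,\gamma}\rfloor\bigr)\le C\varepsilon$.
\item $\dk(X,\alpha+\beta W_{\theta,\gamma'})\ge c\varepsilon$ for all $\alpha,\beta\in\mathbb R$ and all $\gamma'\in[0,1)$.
\end{enumerate}
\end{theorem}

For $k\ge2$ one can do better by using the kernel
\begin{equation}\label{eq:kn}
\kappa_n(y)=\int_y^\infty a_n(s)\dd s,\qquad a_n(s)=\ee^{-sD/m}\,\frac{b(s/m)}{b(1/m)}.
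\end{equation}
In this paper, $V$ is called \emph{semistable} if the sum of two independent copies of $V$ is distributed as $2V$ plus a constant. All the laws \eqref{eq:W} are semistable, and so are all $1$-stable laws.

\begin{theorem}\label{thm:2}
The following hold for $n\ge n_0$.
\begin{enumerate}[(i)]
\item $\dtv\bigl(X,\lfloor\mu-\sigma W(\kappa_n,\gamma)\rfloor\bigr)\le C\lg\lg n/\lg n$.
\item $\dk(X,V)\ge c\lg\lg n/\lg n$ for every semistable $V$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:3}
Let $n\ge n_0$ and $k\le n$. If $p$ is the density of $W_{\theta,\gamma}$, then
\[
\sup_{z\in\mathbb Z}\Bigl|\sigma\,\P(X=z)-p\Bigl(\frac{\mu-z}{\sigma}\Bigr)\Bigr|\le C\varepsilon .
\]
If $p$ is the density of $W(\kappa_n,\gamma)$, then the left-hand side is at most $C\lg\lg n/\lg n$.
\end{theorem}

\begin{remark}
The law of $W_{\theta,\gamma}$ is continuous in $\gamma$ modulo $1$. For fixed $k$, Theorem~\ref{thm:1} thus contains the subsequential limit theorems of \cite{CH}, with the centring in closed form. When $k\to\infty$, at any speed, the limits are the laws $W_{0,\gamma}$, whose kernel is the exponential integral.
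\end{remark}

\begin{remark}
For $k=1$ we have $\mu=n/(\lg n-\lg\lg n)$ and $\sigma=n/\lg^2n$, and $W_{1,\gamma}$ is the variable found in \cite{J}. The centring used there is $\mu-\sigma(\lg m)^2/D$. A small shift $x$ moves $W_{1,\gamma}$ by order $|x|$ in $\dk$. So Janson's theorem, with its original normalization, has Kolmogorov error of exact order $(\lg\lg n)^2/\lg n$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:3} needs some restriction on $k$. We have $\cX_n=kn$ exactly when each node gets its $k$-th ring before its parent does. This has a positive probability that does not depend on $k$, while $\sigma\to\infty$ as $k\to\infty$. We have not determined the largest possible range of $k$.
\end{remark}

We split the tree at depth about $\lg\lg n$ and replace a minimum along each path by a sum. These two ideas are due to Janson \cite{J}, and were carried over to $k\ge2$ in \cite{CH}. Sections~\ref{sec:mean} and~\ref{sec:poisson} combine them with Lindeberg's replacement method to get sharp bounds for smooth test functions. Section~\ref{sec:tv} passes to total variation without loss. It uses the classical devices of splitting off a uniform component and expanding a convolution product. Section~\ref{sec:kernel} compares $\kappa_n$ with $\Gamma(\theta,\cdot)$, and Section~\ref{sec:lower} proves the lower bounds.

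\section{Some more notations}

Throughout, $n$ is large and $\ell=\lg m$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The supremum norm is $\|\cdot\|$, and $O_{L^p}(x)$ is a random variable of $L^p$ norm $O(x)$. Let $p_r(t)=t^{r-1}\ee^{-t}/(r-1)!$. Then $Q(k,t)=\sum_{r\le k}p_r(t)$ and $G'(x)=\ee^{-x}/p_k(G(x))$.

\begin{lemma}\label{lem:b}
The function $b$ is nonincreasing and log-convex. Moreover $xb(x)\lesssim x'b(x')$ for $x\le x'\le1$, and $b(1/m)\gtrsim\sqrt k$.
\end{lemma}

\begin{proof}
Each $G^{r-k}$ is nonincreasing. Since $G'$ is a positive combination of these functions, $G$ is concave. Hence each $G^{r-k}$ is log-convex, and so is $b$. In case (B) the other claims follow from $xb(x)\asymp x^\theta$ on $(0,1]$. In case (A),
\begin{equation}\label{eq:R}
b(x)=\frac{R(G(x))}{\ee^x-1},\qquad
R(t)=\frac{1-Q(k,t)}{p_k(t)}=\sum_{i\ge1}\frac{t^i}{k(k+1)\cdots(k+i-1)}.
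\end{equation}
The second claim holds because $R$ increases, and the third because $\|p_k\|\lesssim k^{-1/2}$.
\end{proof}

\paragraph{Kernels.}
Call $\kappa(y)=\int_y^\infty a$ \emph{admissible} if $a$ is smooth and log-convex, $\ee^{s/2}a(s)$ is nonincreasing, $a(1)\asymp1$, and $a(s)\lesssim1/s$ for $s\le1$. The kernels $\kappa_n$ and $\Gamma(\theta,\cdot)$, $0\le\theta\le1$, are admissible with uniform constants. For an admissible kernel, $a(s)\lesssim(1+1/s)\ee^{-s/2}$. Log-convexity gives $a(s)\gtrsim\ee^{-Cs}$ for $s\ge1$, and shows that
\begin{equation}\label{eq:ratio}
\frac{\kappa(y)}{a(y)}=\int_0^\infty\frac{a(y+s)}{a(y)}\dd s
\quad\text{is nondecreasing, at most $2$, and $\gtrsim1$ for $y\ge1$.}
\end{equation}
Decompose $W(\kappa,\gamma)=W^++W^--(1+\gamma)\int\kappa$, where the independent variables $W^+$ and $W^-$ come from the terms $w>1$ and $w\le1$ in \eqref{eq:W}. Let $d_2(V,V')$ be the supremum of $|\E f(V)-\E f(V')|$ over $f$ with $\|f\|,\|f'\|,\|f''\|\le1$.

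\begin{lemma}\label{lem:id}
Let $\kappa$ be admissible.
\begin{enumerate}[(i)]
\item If $f$ and $f'$ are bounded and $F(w)=\int_0^\infty(f(w\kappa(s))-f(0))\dd s$, then $w|F'(w)|\lesssim\|f\|$.
\item Let $S$ be a convolution root of $W^-$ of fixed order. Its density and the first three derivatives are $O(1)$ in $L^1$ and in $L^\infty$. Consequently, if $S$ is independent of $V$ and $V'$, the densities of $V+S$ and $V'+S$ differ by $O(d_2(V,V'))$ in both norms.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $wF'(w)=-\int(\kappa/a)\dd\bigl(f(w\kappa)\bigr)$ and integrate by parts, using \eqref{eq:ratio}.

For (ii), let $\varphi$ be the characteristic function of $S$, and let $|t|\ge1$. Keeping only $s\in[1,2]$ and one sufficiently small $w\asymp1/|t|$ in \eqref{eq:W} gives $|\varphi(t)|\le\ee^{-c|t|}$. Since $S$ is infinitely divisible and centred, with bounded variance, $|\varphi'(t)|\lesssim|t\varphi(t)|$ for all $t$. Fourier inversion gives the $L^\infty$ bounds. Plancherel's identity bounds $(1+|x|)$ times each derivative in $L^2$, which gives the $L^1$ bounds.
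\end{proof}

If $V_0(\cdot)$ and $V_1(\cdot)$ are independent L\'evy processes with generators $\mathcal L_0$ and $\mathcal L_1$, then differentiating $\E f(V_0(1-\tau)+V_1(\tau))$ gives
\begin{equation}\label{eq:gen}
|\E f(V_0(1))-\E f(V_1(1))|\le\|\mathcal L_0f-\mathcal L_1f\|.
\end{equation}

Until Section~\ref{sec:kernel}, we take $\kappa=\kappa_n$ and put $c_*=(1+\gamma)\int\kappa$. Then $\kappa\lesssim\zeta$, where
\[
\zeta(s)=(1+\log_+(1/s))\ee^{-s/4}+m^{-1}\ee^{-s/m}.
\]
The function $\zeta$ decreases, and both $\int\zeta$ and $\int(1+s)\zeta(s)^2\dd s$ are $O(1)$.

\paragraph{Nodes.}
Let $h(v)$ be the depth of $v$ and $n_v$ the size of its subtree. The \emph{weight} of $v$ is $w_v=m(n_v+1)/n$. If $v$ has two children, their weights add up to $w_v$. The nodes $d$ levels below $v$ have weights $\asymp2^{-d}w_v$.

Define $U_v$ by $T_{k,v}=G(U_v/m)$. The $U_v$ are independent exponential variables of mean $m$, so $\E\zeta(U_v)\lesssim1/m$. The \emph{cap} of $v$ is $Y_v=\min_{u\prec v}U_u$. We have $X=\sum_vI_v$, where $I_v=\#\{r\in\cR:T_{r,v}<G(Y_v/m)\}$, and
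\begin{equation}\label{eq:Iv}
\E[I_v\mid Y_v=y]=\int_0^{y/m}\ee^{-x}b(x)\dd x.
\end{equation}
Let $X_v(y)$ be the value of $\sum_{u\succeq v}I_u$ when the cap of $v$ is set to $y\in(0,\infty]$. It depends only on the clocks in the subtree of $v$.

Put $j=\lfloor D\rfloor$ and $w_0=m2^j/n=2^{-\gamma}$. The weights are compared with $\Lambda_\gamma$ through
\[
\Theta(w)=\sum_{w'\in\Lambda_\gamma,\,w'>w}\frac m{w'}-\#\{v:w_v>w\},\qquad w\ge w_0.
\]
Let $N=n+1$ and $2^i\le wn/m<2^{i+1}$, so that the first sum is $n2^{-i}$. Suppose $2^i\le N$. In breadth-first order, the first $\lfloor N2^{-i}\rfloor-1$ nodes have $n_v+1\ge2^{i+1}$, the next has $n_v+1=2^i(1+\{N2^{-i}\})$, and the others have $n_v+1\le2^i$. Hence
\[
\Theta(w)=\{N2^{-i}\}-2^{-i}+\one\bigl[wn/m\ge2^i(1+\{N2^{-i}\})\bigr].
\]
If $2^i>N$, then $\Theta(w)=n2^{-i}$. It follows that
\begin{equation}\label{eq:Theta}
-\frac{2m}{nw}\le\Theta(w)\lesssim\min\Bigl\{1,\frac mw\Bigr\},\qquad
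\Theta(w)\ge\frac13\ \text{ if $w\le m$ and } w\in\bigcup_{w'\in\Lambda_\gamma}[\tfrac32w',2w').
\end{equation}

Call $v$ \emph{upper} if $w_v>w_0$. Let $B$ be the set of non-upper children of upper nodes. At most one node has $2^j<n_v+1<2^{j+1}$. So every $v\in B$, with at most two exceptions, is \emph{full}, meaning that $n_v=2^j-1$ and $w_v=w_0$. The exceptions have $w_v\in[w_0/2,w_0]$. Thus $|B|=m/w_0+O(1)$, there are $|B|-1$ upper nodes, and all these nodes have depth $O(\ell)$.

Let $\cF$ be generated by the clocks of the upper nodes, and put
\[
\tX=\frac{\mu-X}{\sigma},\qquad \cE=\frac1m\Bigl(1+\sum_{v\in B}\zeta(Y_v)\Bigr).
\]
Since $\zeta(Y_v)\le\sum_{u\prec v}\zeta(U_u)$,
\begin{equation}\label{eq:EE}
\E\cE\lesssim\ell/m .
\end{equation}

\section{The expectation and the variance}\label{sec:mean}

Let $c_v(x)=\sum_{u\succeq v}\ee^{-x(h(u)-h(v)+1)}$. By \eqref{eq:Iv}, $\E X_v(y)=\int_0^{y/m}c_vb$. Define
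\[
\Phi_v(y)=\frac{\E X_v(\infty)-\E X_v(y)}{\sigma}=\frac mn\int_y^\infty c_v(s/m)\frac{b(s/m)}{b(1/m)}\dd s .
\]

\begin{lemma}\label{lem:Phi}
For every $v$, $\Phi_v(y)\lesssim w_v(m+\log_+(1/y))$. If $m^{-11}\le w_v\le1$, then
\[
|\Phi_v(y)-w_v\kappa(y)|\lesssim w_v(1+|\lg w_v|)\,\zeta(y)/m .
\]
\end{lemma}

\begin{proof}
The first bound follows from $c_v(x)\le n_v\ee^{-x}$ and Lemma~\ref{lem:b}. For the second, let $u$ be uniform in the subtree of $v$, and put $A=\lg(n_v+1)-(h(u)-h(v)+1)$. Then $A\ge-1$ and $\P(A\ge z)\lesssim2^{-z}$. Since $\lg(n_v+1)=D+\lg w_v$,
\begin{equation}\label{eq:cv}
c_v(x)=n_v\ee^{-x(D+\lg w_v)}\bigl(1+x\E A+O(x^2)\bigr),\qquad x\le1/4 .
\end{equation}
Thus, for $s\le m/4$,
\[
\frac mn\,c_v(s/m)=w_v\ee^{-sD/m}\Bigl(1+O\bigl((1+|\lg w_v|)(1+s)\ee^{s/8}/m\bigr)\Bigr).
\]
For $x>1/4$, both $c_v(x)\le\ee^{1/4-x}c_v(1/4)$ and $n_v\ee^{-Dx}$ are $O(n_vn^{-1/4}\ee^{-x})$. Integrating these estimates proves the claim.
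\end{proof}

\begin{lemma}\label{lem:mean}
We have $\E[\tX\mid\cF]=\sum_{v\in B}w_v\kappa(Y_v)-c_*+O_{L^1}(\ell/m)$.
\end{lemma}

\begin{proof}
Write
\[
\E[\tX\mid\cF]=\sum_{v\in B}\Phi_v(Y_v)-\sum_{v\in B}\frac{\E X_v(\infty)-n_v\mu/n}{\sigma}-\sum_{u\text{ upper}}\frac{I_u-\mu/n}{\sigma}.
\]
By Lemma~\ref{lem:Phi}, the first sum is $\sum_{v\in B} w_v\kappa(Y_v)+O(\cE)$.

For a full $v\in B$ we have $\E A=1-j/(2^j-1)$. So \eqref{eq:cv} becomes $c_v(x)=n_v\ee^{-Dx}(1+(1+\gamma)x+O(x^2+x/m))$. The range $x>1/4$ is negligible as before. Since $\int sa_n(s)\dd s=\int\kappa$, the term of $v$ in the second sum is $(n_v/n)(c_*+O(1/m))$. Likewise, each exceptional node contributes $O(1/m)$. So the second sum is $c_*+O(1/m)$.

Finally, $|\cR|=\int\ee^{-x}b(x)\dd x$. Both $|\cR|-I_u$ and $|\cR|-\mu/n$ are nonnegative, with mean at most $m\int x\ee^{-x}b(x)\dd x\lesssim m\,b(1/m)$. The third sum is therefore $O_{L^1}(m^4/n)$.
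\end{proof}

Let $\phi_u$ be the sum of $\Phi_{u'}$ over the children $u'$ of $u$. It satisfies the first bound of Lemma~\ref{lem:Phi}, and also the second if $m^{-10}\le w_u\le1$. Define
\[
\xi_u=\bigl(\phi_u(U_u)-\phi_u(Y_u)\bigr)_+,\qquad \bar\xi_u=\xi_u-\E[\xi_u\mid Y_u].
\]

\begin{lemma}\label{lem:var}
Let $m^{-3}\le w_v\le1$, and set the cap of $v$ to $y$. Uniformly in $y$,
\[
\frac{\E X_v(y)-X_v(y)}{\sigma}=\sum_{u\succeq v,\ w_u\ge m^{-10}}\bar\xi_u+O_{L^2}(w_v/m^2),
\qquad \Var X_v(y)\lesssim\frac{\sigma^2w_v^2}{m}.
\]
\end{lemma}

\begin{proof}
The variables $I_u-\E[I_u\mid Y_u]$ are martingale differences in breadth-first order, and each has variance at most $2k$. Indeed, in case (A), $I_u$ is conditionally $\min\{k,\mathrm{Poisson}(t)\}$. Its variance is at most $t$, and for $t>2k$ it is at most $\E(k-\mathrm{Poisson}(2k))_+^2\le2k$. So replacing each $I_u$ by $\E[I_u\mid Y_u]$ causes an error of variance at most $2kn\lesssim\sigma^2m^4/n$.

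In the resulting sum, reveal the $U_u$ in breadth-first order. Once $U_u$ is known, the strict descendants of $u$ have conditional mean equal to a constant minus
\[
\sigma\phi_u(\min\{Y_u,U_u\})=\sigma(\phi_u(Y_u)+\xi_u).
\]
Hence the martingale increments are $-\sigma\bar\xi_u$. By Lemma~\ref{lem:Phi}, $\E\xi_u^2\lesssim w_u^2m^2$ always, and $\E\xi_u^2\lesssim w_u^2/m$ if $w_u\ge m^{-10}$. There are $O(m)$ levels, each of total weight at most $w_v$. So the $\bar\xi_u$ with $w_u<m^{-10}$ have total variance $O(w_vm^{-7})=O(w_v^2m^{-4})$. The variance bound follows from $\sum_{u\succeq v}w_u^2\lesssim w_v^2$.
\end{proof}

\section{Transformation into a Poisson sum}\label{sec:poisson}

For each upper node $u$, extend $U_u$ to a Poisson process $\Pi_u$ of rate $1/m$ whose first point is $U_u$. Let
\[
J=\sum_{u\text{ upper}}\ \sum_{s\in\Pi_u}w_u\kappa(s).
\]
Partition $B$ into fixed sets $B_1,\dots,B_7$ of sizes $|B|/7+O(1)$, and put $Z_i=\sum_{v\in B_i}X_v(Y_v)$. The $Z_i$ are independent given $\cF$. Let $S$ be the seventh convolution root of $W^-$. We always take $S$ and $W^-$ independent of the clocks and of $J$.

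\begin{proposition}\label{prop:smooth}
We have $d_2(\E[\tX\mid\cF],W^+-c_*)\lesssim\ell/m$. Moreover, for bounded $f$,
\begin{equation}\label{eq:lip}
|\E f(\tX)-\E f(J+W^--c_*)|\lesssim(\|f'\|+\|f''\|)\,\ell^2/m .
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:mean} and Lemma~\ref{lem:upper} below. For the second, apply Lemma~\ref{lem:lind} to each $Z_i$ in turn and use \eqref{eq:EE}. Then apply Lemmas~\ref{lem:mean} and~\ref{lem:upper}.
\end{proof}

\begin{lemma}\label{lem:upper}
The variable $J'=J-\sum_{v\in B}w_v\kappa(Y_v)$ is nonnegative, and
\[
\E\min\{1,J'\}\lesssim\ell/m,\qquad \E J'\lesssim\ell^2/m,\qquad d_2(J,W^+)\lesssim\ell/m .
\]
\end{lemma}

\begin{proof}
For $v\in B$, consider the numbers $\kappa(s)$ with $s\in\Pi_u$ and $u\prec v$. Their maximum is $\kappa(Y_v)$. Their sum exceeds their maximum by at most the sum of their pairwise minima. Multiply by $w_v$ and sum over $v$. As weights are additive,
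\[
0\le J'\le\sum w_{u'}\,\kappa(\max\{s,s'\}),
\]
where the sum is over pairs of distinct points $s\in\Pi_u$, $s'\in\Pi_{u'}$ with $u\preceq u'$. Since $\#\{u:w_u>w\}\lesssim m/w$,
\[
\E\min\{1,J'\}\lesssim\frac{\ell}{m^2}\sum_{u\text{ upper}}\int_0^\infty s\min\{1,w_u\kappa(s)\}\dd s
\lesssim\frac{\ell}{m^2}\sum_{u\text{ upper}}(1+\log_+w_u)^2\lesssim\frac\ell m .
\]
Similarly, $\E J'\lesssim\ell m^{-2}\sum_{u\text{ upper}} w_u\lesssim\ell^2/m$.

With $F$ as in Lemma~\ref{lem:id}(i), the generators of $W^+$ and $J$, applied to $f$ at $0$, differ by
\begin{equation}\label{eq:parts}
\sum_{w\in\Lambda_\gamma,\,w>1}\frac{F(w)}w-\frac1m\sum_{u\text{ upper}}F(w_u)
=\frac1m\Bigl(F(w_0)\Theta(w_0)+\int_{w_0}^\infty F'(w)\Theta(w)\dd w\Bigr).
\end{equation}
By that lemma and \eqref{eq:Theta}, this is $O((\|f\|+\|f'\|)\ell/m)$. Apply this to all translates of $f$, and use \eqref{eq:gen}.
\end{proof}

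\begin{lemma}\label{lem:lind}
With all expectations conditional on $\cF$,
\[
\Bigl|\E f\Bigl(\frac{\E Z_i-Z_i}\sigma\Bigr)-\E f(S)\Bigr|\lesssim(\|f'\|+\|f''\|)\,\cE .
\]
\end{lemma}

\begin{proof}
Assume $\|f'\|,\|f''\|\le1$. Deleting an independent centred summand changes $\E f$ by at most its variance. By Lemma~\ref{lem:var}, at a cost of $O(1/m)$ we may replace $(\E Z_i-Z_i)/\sigma$ by $\sum\bar\xi_u$. Here $u$ ranges over the nodes of weight at least $m^{-10}$ in the subtrees of the full nodes of $B_i$.

For these $u$, let $P_u$ be the sum of $w_u\kappa(s)$ over a new Poisson process of rate $1/m$, and let $\bar P_u=P_u-\E P_u$. For $w\in\Lambda_\gamma\cap[m^{-10},1]$, there are $(m/7+O(1))/w$ such nodes of weight $w$. Comparing L\'evy measures and using \eqref{eq:gen}, we get $|\E f(\sum\bar P_u)-\E f(S)|\lesssim1/m$.

Now replace $\bar\xi_u$ by $\bar P_u$, one node at a time, in reverse breadth-first order. Given the earlier clocks, one step compares $\E g(\bar\xi_u)$ and $\E g(\bar P_u)$ for some $g$ with $\|g''\|\le1$. Both variables are centred, so we may assume $g(0)=g'(0)=0$. Then
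\[
|g(x)-g(x')|\le|x-x'|\max\{|x|,|x'|\},\qquad
\Bigl|g\Bigl(\sum x_l\Bigr)-\sum g(x_l)\Bigr|\le\sum_{l<l'}x_lx_{l'}\quad(x_l\ge0).
\]
Both $\xi_u$ and $P_u$ are nonnegative with mean $O(w_u/m)$. The density of $U_u$ is $m^{-1}(1+O(s/m))$. Therefore
\begin{align*}
\E g(\bar\xi_u)&=\frac1m\int_0^\infty g\bigl((\phi_u(s)-\phi_u(Y_u))_+\bigr)\dd s+O(w_u^2/m^2),\\
\E g(\bar P_u)&=\frac1m\int_0^\infty g(w_u\kappa(s))\dd s+O(w_u^2/m^2).
\end{align*}
Let $u$ lie $d$ levels below $v\in B_i$. By Lemma~\ref{lem:Phi}, the difference is
\[
O\Bigl(\frac{4^{-d}}m\Bigl(\frac{1+d}m+\zeta(Y_u)\Bigr)\Bigr).
\]
Also $\E[\zeta(Y_u)\mid\cF]\lesssim\zeta(Y_v)+d/m$. Summing over the $2^d$ choices of $u$, and then over $d$ and $v$, gives $O(\cE)$.
\end{proof}

\section{Convergence in total variation}\label{sec:tv}

Let $\cB$ be the event that more than $m/20$ nodes $v\in B$ have $Y_v<1$. On $\cB$ we have $\cE\gtrsim1$, so $\P(\cB)\lesssim\ell/m$.

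\begin{proposition}\label{prop:tv}
Let $X^*=\lfloor\E[X\mid\cF]-\sigma W^-\rfloor$.
\begin{enumerate}[(i)]
\item Given $\cF$, the laws of $X$ and $X^*$ are at total variation distance $O(\cE)$.
\item If $k\le n$, then $\sup_z|\P(X=z\mid\cF)-\P(X^*=z\mid\cF)|\lesssim\cE/\sigma$ outside $\cB$.
\item If $k\le n$, then $\sup_z\P(X=z,\ \cB)\lesssim1/(m\sigma)$.
\end{enumerate}
\end{proposition}

We first deduce the upper bounds for $W(\kappa_n,\gamma)$. Note that $X^*=\lfloor\mu-\sigma(\E[\tX\mid\cF]+W^-)\rfloor$. By Proposition~\ref{prop:smooth} and Lemma~\ref{lem:id}(ii), the densities of $\E[\tX\mid\cF]+W^-$ and $W(\kappa_n,\gamma)$ differ by $O(\ell/m)$, both in $L^1$ and in $L^\infty$. With (i) and \eqref{eq:EE}, this proves Theorem~\ref{thm:2}(i). These densities have bounded derivatives, and $\P(X^*=z,\cB)\lesssim\P(\cB)/\sigma$. So (ii) and (iii) give the second assertion of Theorem~\ref{thm:3}.

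\subsection{A uniform component}

Let $N_v(t)$ be the number of rings with index in $\cR$ that are counted up to time $t$ at strict descendants of $v$, when $v$ and its ancestors are never discarded. This counting process is independent of the clock of $v$. Its intensity $\lambda_v(t)$ is the number of those descendants that are still present and whose next ring has index in $\cR$.

\begin{lemma}\label{lem:unif}
Let $1/(2m^2)\le w_v\le1$ and $y\ge1$. The law of $X_v(y)$ is at least $c/m$ times the uniform law on some integer interval of length $\asymp\sigma w_v$.
\end{lemma}

\begin{proof}
Put $t_1=G(1/(2m))$ and $t_2=G(1/m)$. Note that $N_v(G(s/m))$ is the sum of $X_{v'}(s)$ over the children $v'$ of $v$. By Lemma~\ref{lem:Phi}, $\E N_v(t_2)-\E N_v(t_1)\asymp\sigma w_v$. By Lemma~\ref{lem:var}, both variances are $O(\sigma^2w_v^2/m)$. So every integer $z$ in the middle third between the two means satisfies
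\[
\P\bigl(N_v(t_1)\le z<N_v(t_2)\bigr)\ge3/4 .
\]

Let $\lambda_*=n_v$ in case (A), and $\lambda_*=4n_vt_2^{r-1}$ in case (B). With probability at least $3/4$, we have $\lambda_v\le\lambda_*$ on $[0,t_2]$. In case (B) this is Markov's inequality for the number of nodes with at least $r-1$ rings by time $t_2$. The compensation formula for the jump from $z$ to $z+1$ now gives
\[
\frac12\le\E\int_{t_1}^{t_2}\one[N_v(t)=z,\ \lambda_v(t)\le\lambda_*]\,\lambda_v(t)\dd t
\le\lambda_*\int_{t_1}^{t_2}\P(N_v(t)=z)\dd t .
\]
On $[t_1,t_2]$ we have $p_k\gtrsim\lambda_*/(n_vb(1/m))$. In case (A) this follows from $p_k(G(x))=\ee^{-x}/b(x)$ and Lemma~\ref{lem:b}. In case (B) it follows from $p_k\asymp t_2^{k-1}$ and $b(1/m)\asymp t_2^{r-k}$.

If $T_{k,v}=t\in(t_1,t_2)$, then $X_v(y)=N_v(t)+|\cR|$. Hence
\[
\P(X_v(y)=z+|\cR|)\gtrsim\frac1{n_vb(1/m)}\asymp\frac1{m\sigma w_v}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shift}
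The following hold conditionally on $\cF$, outside $\cB$. If $1/m\le\delta\le1$ and $z$ is an integer with $|z|\le\delta\sigma$, then $\dtv(Z_i,Z_i+z)\lesssim\delta^{1/2}$. If $k\le n$, then $\sum_z\P(Z_i=z)^2\lesssim1/\sigma$.
\end{lemma}

\begin{proof}
Let $1\le L\le m^2$ and $d=\lfloor\lg L\rfloor$. At least $cm$ full nodes $v\in B_i$ have $Y_v\ge1$. For each of them, the probability that more than half of the nodes $d$ levels below $v$ have cap less than $1$ is at most $2d/m$. These events are independent. So, outside an event of probability $2^{|B|}(C\ell/m)^{cm}\le\ee^{-c'm\ell}$, at least $cmL$ nodes on these levels have cap at least $1$.

Condition on the clocks above these levels, and apply Lemma~\ref{lem:unif} independently to each such node. The probability that none of them uses its uniform component is at most $\ee^{-cL}$. Thus, apart from a mass $O(\ee^{-cL}+\ee^{-cm\ell})$, the law of $Z_i$ is a mixture of uniform laws on intervals of length at least $c\sigma/L$. Taking $L=\delta^{-1/2}$ proves the first claim.

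The same decomposition shows that the set $\{z:\P(Z_i=z)>CL/\sigma\}$ has probability $O(\ee^{-cL}+\ee^{-cm\ell})$. Integrating over the threshold gives $\sum_z\P(Z_i=z)^2\lesssim1/\sigma+\ee^{-cm\ell}$. As $b$ is nonincreasing and $\int\ee^{-x}b(x)\dd x\le k$, we have $b(1/m)\lesssim mk$. So for $k\le n$ we have $\sigma\lesssim n^2$, and
\begin{equation}\label{eq:tiny}
\ee^{-cm\ell}\lesssim1/(m\sigma).
\end{equation}
This proves the second claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tv} (i) and (ii)}

Condition on $\cF$. Part (i) is trivial on $\cB$, so assume that $\cB$ fails. Let $\pi_i$ be the law of $\lfloor\E Z_i-\sigma S\rfloor$, and write the law of $Z_i$ as $\pi_i+\Delta_i$. We claim that
\begin{equation}\label{eq:two}
\|\Delta_i*\pi_{i'}\|_1\lesssim\cE,\qquad \|\Delta_i\|_1\lesssim\cE^{1/5}.
\end{equation}
We may assume $\cE\le1$. For $A\subset\mathbb Z$, the function $z\mapsto\P(z+\E Z_{i'}-\sigma S\in A+[0,1))$ has first and second derivatives $O(\sigma^{-1})$ and $O(\sigma^{-2})$. So Lemma~\ref{lem:lind} gives the first bound, the cost of rounding being $O(1/\sigma)$.

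For the second, let $\nu$ be the law of $\lfloor\delta\sigma V\rfloor$, where $V$ has a fixed smooth density supported in $[0,1]$. The same argument gives $\|\Delta_i*\nu\|_1\lesssim\cE/\delta^2$. By Lemmas~\ref{lem:shift} and~\ref{lem:id}(ii), $\|\Delta_i-\Delta_i*\nu\|_1\lesssim\delta^{1/2}$. Taking $\delta=\cE^{2/5}$ proves \eqref{eq:two}.

Expand $(\pi_1+\Delta_1)*\cdots*(\pi_7+\Delta_7)$. By \eqref{eq:two}, every term other than $\pi_1*\cdots*\pi_7$ has five factors whose convolution has $1$-norm $O(\cE)$. The other two factors have bounded $1$-norms. If $k\le n$, they also have $2$-norms $O(\sigma^{-1/2})$, by Lemma~\ref{lem:shift}. So each such term has $1$-norm $O(\cE)$, and it has supremum $O(\cE/\sigma)$ if $k\le n$.

It remains to compare $\pi_1*\cdots*\pi_7$, shifted by $\sum_{u\text{ upper}}I_u$, with the law of $X^*$. Write $W^-$ as a sum of seven copies of $S$, and condition on six of them. Both laws are then of the form $\lfloor x-\sigma S\rfloor$, with values of $x$ at most $6$ apart. By Lemma~\ref{lem:id}(ii), they differ by $O(\sigma^{-1})$ in $1$-norm and by $O(\sigma^{-2})$ pointwise. \qed

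\subsection{Proof of Proposition~\ref{prop:tv} (iii)}

Let $q(t)=\sum_{r\in\cR}p_r(t)/Q(k,t)$. This is the probability that the first ring of a node after time $t$ has index in $\cR$, given that its $k$-th ring comes after $t$. Define
\[
\Xi=\sum_{u\text{ upper}}\one[U_u<\min\{1,Y_u\}]\,\frac{\lambda_u(T_{k,u})}{q(T_{k,u})}.
\]
When $U_u<Y_u$, the variable $X$ equals $N_u(T_{k,u})$ plus a function of the clocks outside the subtree of $u$. For $t\le G(1/m)$ we have $p_k(t)/q(t)\le1/b(1/m)$. Also $\E\int\one[N_u(t)=z']\lambda_u(t)\dd t\le1$ for every $z'$. Conditioning on the outside clocks and integrating over $T_{k,u}$, we get
\[
\E[\Xi;\,X=z]\lesssim\frac{m}{b(1/m)}=\frac{n}{m\sigma}.
\]
So it suffices to show that $\Xi\gtrsim n$ on $\cB$, outside an event of probability $O(1/(m\sigma))$.

Condition on $\cF$. Take $v\in B$ with $Y_v<1$, and let $t=G(Y_v/m)$. Consider the nodes $u\succeq v$ such that no node on the path from $v$ to $u$ has rung $k$ times by time $t$. Their number has mean $c_v(Y_v/m)\gtrsim n/m$. Its variance is $O(n_v^2/m)$, because the $O(n_v^22^{-d})$ pairs with last common ancestor $d$ levels below $v$ each have covariance at most $(d+1)/m$. Given this set of nodes, each one independently, with probability $q(t)$, adds $1/q(t)$ to $\Xi$. It does so through the ancestor of $v$ at which the minimum $Y_v$ is attained.

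Suppose $q(t)\ge m^2/n$. By Chebyshev's inequality, the subtree of $v$ then adds at least $cn/m$ to $\Xi$ with probability $1-O(1/m)$. These events are independent for different $v$. So, on $\cB$, we have $\Xi\gtrsim n$ except with probability $\ee^{-cm\ell}$, and \eqref{eq:tiny} applies.

In case (A), $q=1$. In case (B), $q(t)\asymp t^{r-1}$, so $q(t)\ge m^2/n$ provided that all upper nodes have $T_{k,u}\ge(nm)^{-1/k}$. This fails with probability $O(1/n)$, which is $O(1/(m\sigma))$ since $\sigma\asymp nm^{-1-\theta}$. \qed

\section{Convergence of the kernel}\label{sec:kernel}

Write $a_n(s)=s^{\theta-1}\ee^{-s+H_n(s)}$, that is,
\[
H_n(s)=\frac{s\ell}m+\log\frac{b(s/m)}{b(1/m)}-(\theta-1)\log s .
\]

\begin{lemma}\label{lem:H}
We have $|H_n(s)|\lesssim\varepsilon(s+|\log s|)$ for all $s>0$. Moreover, let $n\to\infty$. If $k\ge2$ is fixed, then $H_n(s)/\varepsilon'\to s^{1/k}-1$, and if $k\to\infty$, then $H_n(s)/\varepsilon'\to\log s$. In both cases $\varepsilon'$ is independent of $s$ and $|\varepsilon'|\asymp\varepsilon$.
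\end{lemma}

\begin{proof}
For $k=1$ we have $H_n(s)=s\ell/m$. Let $k\ge2$, so that $\ell/m=o(\varepsilon)$ uniformly in $k$.

In case (B), the function $\log(G(x)/(k!x)^{1/k})$ is $O(x^{1/k})$ on $(0,\infty)$. It is asymptotic to $(k!x)^{1/k}/(k+1)$ at $0$, because $-\log Q(k,t)=\frac{t^k}{k!}(1-\frac{kt}{k+1}+O(t^2))$. Both claims follow, since $b$ is a multiple of $G^{r-k}$ and $r\ne k$.

In case (A), put $t=G(x)$, $\rho=t/k$, $z=k(1-\rho)^2$ and $\eta(x)=R'(t)-1/k$, with $R$ as in \eqref{eq:R}. By the central limit theorem, $\inf_{k\ge2}(1-Q(k,k-\sqrt k))>0$. So there is an absolute $x_0\in(0,1/\ee)$ such that $\rho<1$ and $z\ge1$ for $x\le x_0$. For such $x$, the $i$-th term of $R$ is at most $\rho^i$, and it is $\gtrsim\rho^i$ when $i\le2/(1-\rho)$. Hence
\[
R\asymp\frac{\rho}{1-\rho},\qquad \eta\asymp\frac\rho z,\qquad R''\lesssim\frac1{k^2(1-\rho)^3}.
\]
By Stirling's formula, $x\asymp p_k(t)R(t)\asymp(\rho\ee^{1-\rho})^kz^{-1/2}$. If $\rho\ge1/2$, this gives $\log(1/x)\asymp z\le k$. If $\rho\le1/2$, it gives $z\asymp k\lesssim\log(1/x)$. In both cases $\rho\asymp x^{1/k}$. Since $xG'(x)\le R$, we obtain
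\begin{equation}\label{eq:eta}
\eta(x)\asymp\frac{x^{1/k}}{\min\{k,\log(1/x)\}},\qquad
0\le\frac{x\eta'(x)}{\eta(x)}\lesssim\frac1{\min\{k,\log(1/x)\}}.
\end{equation}
In particular $\eta(1/m)\asymp\varepsilon$. By \eqref{eq:R}, $(\log b)'(x)=(R'(t)-\ee^x)/(\ee^x-1)$. Therefore
\[
H_n(s)=\int_1^s\eta(y/m)\frac{\dd y}y+O\bigl((1+s)\ell/m\bigr),\qquad s\le x_0m .
\]
By \eqref{eq:eta}, $\eta(y/m)\lesssim\varepsilon$ for $y\le1$, and $\eta(y/m)\lesssim\varepsilon y^{1/2}(1+\log y)$ for $1\le y\le x_0m$. This proves the bound for $s\le x_0m$. For larger $s$, Lemma~\ref{lem:b} gives $|(\log b)'(s/m)|\le|(\log b)'(x_0)|\lesssim1$, so $|H_n'(s)|\lesssim\ell/m$.

If $k\to\infty$, then \eqref{eq:eta} gives $\eta(y/m)/\eta(1/m)\to1$ locally uniformly. If $k$ is fixed, then $\eta(x)\sim2t/(k(k+1))$ as $x\to0$, so the ratio tends to $y^{1/k}$. The two limits follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(i) and Theorem~\ref{thm:3}]
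For $\tau\in[0,1]$ let
\begin{equation}\label{eq:tau}
a^\tau(s)=s^{\theta-1}\ee^{-s+\tau H_n(s)},\qquad \kappa^\tau(y)=\int_y^\infty a^\tau,\qquad
\chi^\tau(y)=\partial_\tau\kappa^\tau(y)=\int_y^\infty H_na^\tau .
\end{equation}
These kernels are admissible, and they join $\Gamma(\theta,\cdot)$ to $\kappa_n$. Let $\|f\|,\|f'\|,\|f''\|\le1$. We bound the $\tau$-derivative of the generator of $W(\kappa^\tau,\gamma)$ applied to $f$ at $0$, omitting the superscript $\tau$. By Lemma~\ref{lem:H}, the drift contributes $O(\varepsilon)$, and the terms $w\le1$ contribute at most $\sum_{w\le1}w\int\kappa|\chi|\lesssim\varepsilon$.

For $w>1$, put $y=1+2\log w$ and $\bar\chi(s)=\int_s^\infty|H_n|a$. Then $\bar\chi(s)\lesssim\varepsilon s\,a(s)$ for $s\ge1$, so $w\int_y^\infty|\chi|\lesssim\varepsilon y$. Since $1/a$ increases, the total variation of $\chi/a$ on $(0,y]$ is at most
\[
\int_0^y|H_n|+\int_0^y\bar\chi\dd(1/a)\le2\int_0^y|H_n|+\frac{\bar\chi(y)}{a(y)}\lesssim\varepsilon y^2 .
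\]
Integration by parts gives
\[
\int_0^yf'(w\kappa)\,w\chi\dd s=-\int_0^y\frac\chi a\dd\bigl(f(w\kappa)\bigr)=O(\varepsilon y^2).
\]
So the terms $w>1$ contribute $O(\varepsilon\sum_{w>1}(1+\log w)^2/w)=O(\varepsilon)$.

Let $P$ and $P'$ be the convolution square roots of the laws of $W(\kappa_n,\gamma)$ and $W_{\theta,\gamma}$. By \eqref{eq:gen}, $d_2(P,P')\lesssim\varepsilon$. As $P*P-P'*P'=(P-P')*(P+P')$, Lemma~\ref{lem:id}(ii) shows that the densities of $W(\kappa_n,\gamma)$ and $W_{\theta,\gamma}$ differ by $O(\varepsilon)$ in $L^1$ and in $L^\infty$. Together with Section~\ref{sec:tv}, this proves both statements.
\end{proof}

\section{Optimality of the rates}\label{sec:lower}

We use two elementary facts. First, $\dk$ is subadditive over independent sums. Second, $|\E f(V)-\E f(V')|$ is at most $\dk(V,V')$ times the total variation of $f$. Write $V^{\mathrm s}$ for the difference of two independent copies of $V$, and let $\psi_V(t)=-\log|\E\ee^{\ii tV}|$. The L\'evy measures of $W(\kappa,\gamma)$ and of $J+W^-$ have tails $O(1/x)$, so both variables satisfy $\psi(t)\lesssim|t|$.

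\subsection{Proof of Theorem~\ref{thm:2} (ii)}

The obstruction is that the tree has slightly fewer heavy nodes than semistability requires, on each of about $\ell$ scales. This is recorded in \eqref{eq:Theta}.

Let $\kappa=\kappa_n$ and $\delta=\dk(X,V)$. The sum of two independent copies of $V^{\mathrm s}$ has the law of $2V^{\mathrm s}$. So the sum of two copies of $\tX^{\mathrm s}$ is within $6\delta$ of $2\tX^{\mathrm s}$ in $\dk$. Let $\mathcal N$ be standard normal, and let $\varphi$ be the characteristic function of $\tX$. Testing with $\ee^{-x^2/(2z^2)}$ gives
\[
\bigl|\E|\varphi(\mathcal N/z)|^4-\E|\varphi(2\mathcal N/z)|^2\bigr|\le12\delta .
\]
Put $\psi=\psi_{J+W^-}$ and $\psi_*=\psi_{W(\kappa,\gamma)}$. By \eqref{eq:lip}, $|\varphi(t)|=\ee^{-\psi(t)}+O((|t|+t^2)\ell^2/m)$. Let $\Psi(z)=\E(\psi_*-\psi)(\mathcal N/z)$. Expanding the exponentials and using $\psi_*(2t)=2\psi_*(t)$, we get
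\begin{equation}\label{eq:defect}
|2\Psi(z)-\Psi(z/2)|\lesssim\delta+m^{-4/3},\qquad z\ge m^{2/3}.
\end{equation}

Now $\Psi(z)$ is the quantity \eqref{eq:parts} for $f(x)=1-\ee^{-x^2/(2z^2)}$. Hence $|\Psi(z)|\le C\ell/m$ for all $z\ge1$. For this $f$,
\[
wF'(w)=\int_0^\infty(w\kappa/z)^2\ee^{-(w\kappa/z)^2/2}\dd s\ge0 .
\]
If $w\ge2z/\kappa(1)$, then \eqref{eq:ratio} shows that $w\kappa(s)/z\in[1,2]$ on an interval of length $\gtrsim1$, so $wF'(w)\gtrsim1$. It follows from \eqref{eq:Theta} that $\Psi(m^{3/4})\ge c\ell/m$.

Iterating \eqref{eq:defect} a fixed number $i$ of times gives
\[
c\ell/m\le\Psi(m^{3/4})\le2^{-i}C\ell/m+O(\delta+m^{-4/3}).
\]
Choosing $i$ with $2^{-i}C\le c/2$, we conclude that $\delta\gtrsim\ell/m$. \qed

\subsection{Proof of Theorem~\ref{thm:1} (ii)}

For $k=1$ the claim is a special case of Theorem~\ref{thm:2}(ii). For $k\ge2$ we use quantities that are unaffected by centring, scale and phase. Let $\Omega=(2\pi/\log2)\mathbb Z$ and
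\[
M_\kappa(\omega)=\int_0^\infty\kappa(s)^{1+\ii\omega}\dd s .
\]

\begin{lemma}\label{lem:inv}
Let $\kappa$ and $\tilde\kappa$ be admissible, and let $V=W(\kappa,\gamma)$ and $V'=\alpha+\beta W(\tilde\kappa,\gamma')$. For each $\omega\in\Omega$,
\[
\left|\frac{|M_\kappa(\omega)|}{M_\kappa(0)}-\frac{|M_{\tilde\kappa}(\omega)|}{M_{\tilde\kappa}(0)}\right|\le C_\omega\,\dk(V,V').
\]
\end{lemma}

\begin{lemma}\label{lem:nondeg}
Suppose either that $\theta=r/k$ with $1\le r<k$ and $H(s)=s^{1/k}-1$, or that $\theta=0$ and $H(s)=\log s$. Let $\kappa=\Gamma(\theta,\cdot)$, $M=M_\kappa$, and
\[
\chi(y)=\int_y^\infty H(s)s^{\theta-1}\ee^{-s}\dd s,\qquad \dot M(\omega)=(1+\ii\omega)\int_0^\infty\kappa^{\ii\omega}\chi .
\]
Then there is $\omega\in\Omega$ such that
\begin{equation}\label{eq:nondeg}
\re\bigl(\dot M(\omega)\overline{M(\omega)}\bigr)\ne|M(\omega)|^2\,\dot M(0)/M(0).
\end{equation}
\end{lemma}

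Assume these lemmas, and suppose that the distance in Theorem~\ref{thm:1}(ii) is $o(\varepsilon)$ along a sequence with $n\to\infty$ and $k\ge2$. Passing to a subsequence, we may assume that $k$ is fixed or that $k\to\infty$. By Theorem~\ref{thm:2}(i), $W(\kappa_n,\gamma)$ is within $o(\varepsilon)$ in $\dk$ of an affine image of $W_{\theta,\gamma'}$. By Lemma~\ref{lem:inv}, the values of $|M_\kappa(\omega)|^2/M_\kappa(0)^2$ at $\kappa_n$ and at $\Gamma(\theta,\cdot)$ differ by $o(\varepsilon)$. On the other hand, \eqref{eq:tau}, Lemma~\ref{lem:H} and dominated convergence give
\[
M_{\kappa_n}(\omega)-M_{\Gamma(\theta,\cdot)}(\omega)=(1+\ii\omega)\int_0^1\!\!\int_0^\infty(\kappa^\tau)^{\ii\omega}\chi^\tau\dd s\dd\tau
=\varepsilon'\bigl(\dot M(\omega)+o(1)\bigr),
\]
where $\dot M$ is formed with the limiting value of $\theta$. This forces equality in \eqref{eq:nondeg} for all $\omega\in\Omega$, a contradiction. \qed

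\subsection{Proof of Lemma~\ref{lem:inv}}

We may assume that $\delta=\dk(V,V')$ is small. Write $\psi=\psi_V$ and $\tilde\psi=\psi_{V'}$. Since $\psi(t)\lesssim|t|$, we have $\P(|V^{\mathrm s}|>z)\lesssim1/z$. Also $\dk(V^{\mathrm s},V'^{\mathrm s})\le2\delta$. Truncating at $z=\delta^{-1/2}$ shows that $\ee^{-2\psi}-\ee^{-2\tilde\psi}=O(\delta^{1/2})$ on $[1,4]$. On this interval, therefore,
\begin{equation}\label{eq:lin}
2(\psi-\tilde\psi)=\ee^{2\psi}(\ee^{-2\tilde\psi}-\ee^{-2\psi})+O(\delta).
\end{equation}

Choose a smooth $\vartheta$ supported in $[1,4]$ with $\sum_{i\in\mathbb Z}\vartheta(2^it)=1$ for $t>0$. Let
\[
f(x)=\int\vartheta(t)\,t^{-2-\ii\omega}\ee^{2\psi(t)}\ee^{\ii tx}\dd t .
\]
The jumps of $V$ of size at most $1$ contribute to $\ee^{2\psi}$ a smooth factor, whose derivatives are bounded on $[1,4]$. The other jumps contribute the Fourier transform of a signed measure of bounded total variation. So $f$ is the convolution of this measure with a Schwartz function having bounded seminorms, and $\int|f'|\le C_\omega$. Testing $V^{\mathrm s}$ and $V'^{\mathrm s}$ with $f$ and using \eqref{eq:lin}, we get
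\[
\Bigl|\int(\psi-\tilde\psi)(t)\,\vartheta(t)\,t^{-2-\ii\omega}\dd t\Bigr|\le C_\omega\delta .
\]
Since $w^{\ii\omega}=2^{-\ii\omega\gamma}$ for all $w\in\Lambda_\gamma$, formula \eqref{eq:W} gives
\[
\int\psi(t)\vartheta(t)\,t^{-2-\ii\omega}\dd t=2^{-\ii\omega\gamma}M_\kappa(\omega)\int_0^\infty(1-\cos t)\,t^{-2-\ii\omega}\dd t .
\]
The last integral is $\pi/2$ for $\omega=0$, and $\ii\,\Gamma(-1-\ii\omega)\sinh(\pi\omega/2)\ne0$ otherwise. The formula for $\tilde\psi$ has the extra factor $|\beta|^{1+\ii\omega}$. Hence $\bigl||M_\kappa(\omega)|-|\beta||M_{\tilde\kappa}(\omega)|\bigr|\le C_\omega\delta$. Divide by the same estimate at $\omega=0$, where $M_\kappa(0)\asymp1$. \qed

\subsection{Proof of Lemma~\ref{lem:nondeg}}

\emph{The case $\theta>0$.} Adding a real constant to $H$ adds a real multiple of $(1+\ii\omega)M$ to $\dot M$, which does not affect \eqref{eq:nondeg}. So take $H(s)=s^{1/k}-A$ with $A=\Gamma(\theta+1/k)/\Gamma(\theta)$. Then $\chi(0)=0$ and $\chi(s)\sim A(\kappa(0)-\kappa(s))$ as $s\to0$. Moreover,
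\[
\frac{\dot M(0)}{M(0)}=\frac{\Gamma(1+\theta+1/k)}{\Gamma(1+\theta)}-A=\frac{A}{k\theta}.
\]
Define $s=s(x)$ by $\kappa(s)=\kappa(0)\ee^{-x}$. Then
\[
M(\omega)=\kappa(0)^{\ii\omega}\int_0^\infty\ee^{-\ii\omega x}\kappa(s)s'\dd x,\qquad
\frac{\dot M(\omega)}{1+\ii\omega}=\kappa(0)^{\ii\omega}\int_0^\infty\ee^{-\ii\omega x}\chi(s)s'\dd x .
\]

We use the endpoint estimate for Fourier integrals \cite[\S2.8]{E}. Let $g$ be smooth on $(0,\infty)$, with $g$ and all its derivatives integrable at infinity. Suppose that near $0$ it is a convergent series in powers of $x^{1/r}$, with leading term $g_0x^{\nu-1}$, $\nu>0$. Then $\int_0^\infty\ee^{-\ii\omega x}g(x)\dd x\sim g_0\Gamma(\nu)(\ii\omega)^{-\nu}$ as $\omega\to\infty$.

Near $0$, $s^{1/k}$ is an analytic function of $x^{1/r}$. The functions $\kappa(s)s'$ and $\chi(s)s'$ have leading terms $g_0x^{1/\theta-1}$ and $Ag_0x^{1/\theta}$, with $g_0>0$. At infinity, $s'=\int_0^\infty(1+y/s)^{\theta-1}\ee^{-y}\dd y$ tends to $1$ and has bounded derivatives. So both functions decay exponentially, together with all their derivatives. Therefore $M(\omega)\ne0$ for large $\omega$, and $\dot M(\omega)/M(\omega)\to A/\theta$. This limit differs from $A/(k\theta)$ because $k\ge2$.

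\medskip
\emph{The case $\theta=0$.} Let $s(y)$ be the inverse of $\kappa$, and put $g(y)=-s'(y)=s\ee^s$ and $z=\ee^{-y}$. As $\kappa(s)+\log s$ is entire, near $z=0$ we can write
\[
s=\sum_{l\ge1}\alpha_lz^l,\qquad \log\frac{s}{\alpha_1z}=\sum_{l\ge1}\beta_lz^l,\qquad \alpha_1>0 .
\]
The equation $z\,\mathrm ds/\mathrm dz=s\ee^s$ shows by induction that all $\alpha_l\ge0$. Then $\sum l\beta_lz^l=\ee^s-1$ shows that all $\beta_l\ge0$. Both functions are real analytic for $0\le z<1$. By Pringsheim's theorem, the series converge for $|z|<1$.

Since $\kappa(s)\le\ee^{-s}/s$, we have $g(y)\le1/y$, and so $s(y)\lesssim\log(1/y)$ for small $y$. Taking $y=1/L$ gives $\sum_{l\le L}(\alpha_l+\beta_l)\lesssim\log L$ for $L\ge2$. Thus the series $S_p(\omega)=\sum_l\alpha_ll^{-p-\ii\omega}$ converge absolutely for $p>0$. As $g(y)=\sum l\alpha_l\ee^{-ly}$,
\[
M(\omega)=\int_0^\infty y^{1+\ii\omega}g(y)\dd y=\Gamma(2+\ii\omega)S_1(\omega).
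\]
Next,
\[
\chi(s(y))=\int_0^y\log s(x)\dd x=-\frac{y^2}2+y\log\alpha_1+K(y),\qquad K(y)=\sum_l\beta_l\frac{1-\ee^{-ly}}l .
\]
For $\re y>0$ we have $|K(y)|\lesssim\min\{1,|y|^{1/2}\}$ and $|g(y)|\le g(\re y)$. Rotating the ray of integration to $\arg y=\pi/2-1/\omega$ gives, as $\omega\to\infty$,
\[
\Bigl|\int_0^\infty y^{\ii\omega}K(y)g(y)\dd y\Bigr|\lesssim\ee^{-\pi\omega/2}\,\omega\log\omega=o(|\Gamma(3+\ii\omega)|).
\]
Integrating the other two terms exactly, we obtain
\[
\dot M(\omega)=(1+\ii\omega)\Gamma(3+\ii\omega)\bigl(-\tfrac12S_2(\omega)+o(1)\bigr)
=\omega^2\,\Gamma(2+\ii\omega)\bigl(\tfrac12S_2(\omega)+o(1)\bigr).
\]
Equality in \eqref{eq:nondeg} on all of $\Omega$ would therefore imply $\re(S_2\overline{S_1})\to0$ along $\Omega$. But the Ces\`aro mean of $S_2\overline{S_1}$ along $\Omega$ is
\[
\sum_{l/l'\in2^{\mathbb Z}}\frac{\alpha_l\alpha_{l'}}{l^2\,l'}\ge\alpha_1^2>0 .
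\]
This proves Lemma~\ref{lem:nondeg}, and completes the proof of Theorem~\ref{thm:1}. \qed

\end{document}
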